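# A short proof of asymptotic normalization for the quantum λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggian, Lopez and Valiron proved that, in their untyped quantum λ-calculus with measurement and unrestricted β-reduction, every strict surface reduction sequence attains the greatest possible probability of termination. We prove this by exhibiting a conserved quantity. To each term we attach a positive operator whose expected value is unchanged by every reduction step. The proof consists of four short lemmas about terms. It does not go through standardization and quotes no theorem of rewriting theory. The surface standardization theorem follows from one of the lemmas in a few more lines.

## 1. Introduction

### Previous work

Simpson [2] proved standardization and normalization for surface reduction in a linear λ-calculus. Dal Lago, Masini and Zorzi [3] studied a quantum extension with measurement and showed that its results do not depend on the order of reduction. Díaz-Caro and Martínez [4] gave a simpler confluence proof for that calculus. In that calculus all reduction takes place at the surface.

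Faggian, Lopez and Valiron [1] allow β-reduction everywhere. Their main theorem, *asymptotic normalization* [1, §7], says that strict surface reduction nevertheless achieves the best probability of termination. Theirs is the only proof I know. It has three stages.

1. A diamond property is proved for programs. This takes six cases for pairs of quantum redexes, thirteen identities on re-indexed states and probabilities, and Simpson's diamond property. It is lifted to multidistributions by a criterion from [5], and shows that all strict surface sequences have the same limit.
2. Surface standardization is deduced from Simpson's standardization theorem, a swapping lemma, and the modular factorization theorem of [6].
3. The asymptotic completeness criterion of Faggian and Guerrieri [7] passes from finite sequences to limits.

### What is new

We construct an operator $E(M)$ that depends only on the term $M$ and satisfies

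$$E(M)=\sum_b K_b^\dagger\,E(M_b)\,K_b$$

for **every** reduction step. Here the $M_b$ are the possible results of the step, and the $K_b$ are the linear maps it applies to the memory. The theorem follows at once. This simplifies each stage above.

- **Stage 1 becomes a lemma on terms.** No lemma mentions a quantum state or a probability distribution. The quantum case analysis reduces to one fact: operators on different tensor factors commute.
- **Stage 2 is replaced by an induction about a single β-step.** No reduction sequence is rearranged.
- **Stage 3 disappears.** A conserved quantity bounds finite and infinite sequences alike.

We also obtain more than is stated in [1]: the greatest termination probability is a quadratic form in the memory state, and no reduction step changes it. Confluence, also proved in [1], is neither used nor reproved here.

### Borrowed ideas

The operator $E(M)$ is a weakest precondition in the sense of D'Hondt and Panangaden [8]. Lemma 2 is an operator form of Newman's random descent argument [9]; see [10] for the probabilistic form. The relation $\rhd$ in §4 is a cut-down version of the inductive standard reduction of Loader [11] and Kashima [12]. We use it in Takahashi's split-and-merge pattern [13, 14], in place of parallel reduction. This makes the splitting lemma immediate, and we never need the Loader–Kashima lemma that the relation absorbs further β-steps.

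## 2. The calculus and the theorem

We recall the calculus of [1], writing its rules with operators.

**Terms.** Terms are taken up to α-equivalence and are given by

$$M ::= x \mid {!M} \mid \lambda x.M \mid \lambda^! x.M \mid MM \mid r \mid U_A \mid \mathtt{new} \mid \mathtt{meas}(M,M,M).$$

Here $r$ ranges over registers and $A$ over unary and binary unitary gates. We write $\langle M,N\rangle$ for $\lambda f.fMN$.

The argument of $!$ and the last two arguments of $\mathtt{meas}$ are *frozen*. All other arguments of term formers, including bodies of abstractions, are *active*. An occurrence is *surface* if it does not lie in a frozen argument. A term is *valid* if:

- each of its registers occurs exactly once, and at the surface;
- in each subterm $\lambda x.P$, the variable $x$ occurs free exactly once in $P$, and at the surface of $P$.

Let $\mathcal H(M)$ be the tensor product of one copy of $\mathbb C^2$ for each register of $M$.

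**Steps of terms.** The first two rules below are the β-rules. The others are the quantum rules.

| Redex | Contracta | Operators |
|---|---|---|
| $(\lambda x.P)R$ | $P\{R/x\}$ | $1$ |
| $(\lambda^! x.P)\,{!R}$ | $P\{R/x\}$ | $1$ |
| $\mathtt{new}$ | a fresh register $r$ | $\vert0\rangle$ on $r$ |
| $U_A\,r$, with $A$ unary | $r$ | $A$ on $r$ |
| $U_A\langle r,r'\rangle$, with $A$ binary | $\langle r,r'\rangle$ | $A$ on $r,r'$ |
| $\mathtt{meas}(r,R_0,R_1)$ | $R_0$ and $R_1$ | $\langle0\vert$ and $\langle1\vert$ on $r$ |

A *step* of a valid term $M$ contracts either a β-redex anywhere or a quantum redex at the surface. We write it as

$$M\to(K_b,M_b)_b .$$

The term $M_b$ is $M$ with the redex replaced by its $b$-th contractum. The map $K_b:\mathcal H(M)\to\mathcal H(M_b)$ is the $b$-th operator, tensored with the identity on all other registers. For every rule,

$$\sum_b K_b^\dagger K_b=1. \tag{1}$$

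A step is *surface* or *non-surface* according to the position of its redex. A term is *normal* (a surface normal form) if it has no surface redex. We abbreviate a β-step as $M\to_\beta N$.

Steps preserve validity, and β-steps preserve the set of registers. Indeed, the linear β-rule moves its argument from one surface position of the redex to one surface position of the contractum. The only arguments ever copied or discarded are frozen ones, and these contain no register and no variable bound by an enclosing linear $\lambda$.

**Steps of programs.** A *program* is a pair $[Q;M]$, where $M$ is valid and $Q\in\mathcal H(M)$ is a unit vector. Programs are taken up to renaming of registers. A step of $M$ induces the program step

$$[Q;M]\to\{\!\{\,p_b\,[Q_b;M_b]\,\}\!\}_b ,$$

where $p_b=\Vert K_bQ\Vert^2$ and $Q_b$ is $K_bQ$ normalized. Outcomes with $p_b=0$ are omitted. Whatever phases are chosen for the $Q_b$, all operators $X_b$ on $\mathcal H(M_b)$ satisfy

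$$\sum_b p_b\,\langle Q_b|X_b|Q_b\rangle=\Big\langle Q\,\Big|\sum_b K_b^\dagger X_bK_b\,\Big|\,Q\Big\rangle. \tag{2}$$

**Multidistributions.** A *multidistribution* is a finite multiset $\mathsf m=\{\!\{p_i[Q_i;M_i]\}\!\}_i$ with $p_i>0$ and $\sum_i p_i\le1$. It is reduced componentwise, multiplying weights.

- In *general reduction* $\mathsf m\Rightarrow\mathsf n$, each program either takes any step or stays unchanged.
- In *strict surface reduction* $\mathsf m\rightrightarrows\mathsf n$, each non-normal program takes any surface step, and each normal program stays unchanged.

Let $\mathbb P(\mathsf m)$ be the total weight of the normal programs in $\mathsf m$. Both reductions can always be continued, so we take sequences to be infinite. The *limit* of a sequence $(\mathsf m_k)_{k\ge0}$ is $\sup_k\mathbb P(\mathsf m_k)$.

**Theorem A (asymptotic normalization).** *For each valid term $M$ there is an operator $0\le E(M)\le1$ on $\mathcal H(M)$ such that the quantity*

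$$V(\mathsf m)=\sum_i p_i\,\langle Q_i|E(M_i)|Q_i\rangle$$

*has the following properties.*

1. *If $\mathsf m\Rightarrow\mathsf n$, then $V(\mathsf m)=V(\mathsf n)$.*
2. *Every $\Rightarrow$-sequence from $\mathsf m$ has limit at most $V(\mathsf m)$.*
3. *Every $\rightrightarrows$-sequence from $\mathsf m$ has limit exactly $V(\mathsf m)$.*

Since $\rightrightarrows$ is contained in $\Rightarrow$, the set of limits of $\Rightarrow$-sequences from $\mathsf m$ therefore has a greatest element, and every strict surface sequence attains it. This includes all three theorems of [1, §7]: random descent, asymptotic completeness and asymptotic normalization.

## 3. Conservation under surface steps

**Lemma 1.** *Let $M\to(K_b,M_b)_b$ and $M\to(L_c,N_c)_c$ be surface steps at different positions of a valid term. If both create a register, choose different names. Then there are terms $T_{bc}$ and surface steps*

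$$M_b\to(L_c,T_{bc})_c\ \text{ for each } b,\qquad N_c\to(K_b,T_{bc})_b\ \text{ for each } c,$$

*and $L_cK_b=K_bL_c$ as maps $\mathcal H(M)\to\mathcal H(T_{bc})$.*

*Proof.* If the redexes are disjoint, let $T_{bc}$ be the result of contracting both. Otherwise one contains the other. A quantum redex contains no other surface redex, so the outer one is $(\lambda x.P)R$ or $(\lambda^!x.P)\,{!R}$. It remains a redex after the inner step. There are two cases.

- *The inner redex is in $P$*, and turns $P$ into the terms $P_d$. All rules are stable under substitution. So the redex at the same surface position of $P\{R/x\}$ has the same operators, and both orders give $P_d\{R/x\}$.
- *The inner redex is in $R$*, and turns $R$ into the terms $R_d$. Since this redex is surface, the outer one is the linear redex $(\lambda x.P)R$. By validity, $P\{R/x\}$ contains a single substituted copy of $R$, at the surface. Both orders give $P\{R_d/x\}$.

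Finally, a β-step acts on no register, and by validity two different quantum redexes act on disjoint sets of registers. So the two operators act on different tensor factors and commute. ∎

Define operators $E_k(M)$ on $\mathcal H(M)$ by recursion on $k$. If $M$ is normal, put $E_k(M)=1$ for all $k$. Otherwise let $M\to(L_c,N_c)_c$ contract the leftmost-outermost surface redex, and put

$$E_0(M)=0,\qquad E_{k+1}(M)=\sum_c L_c^\dagger E_k(N_c)L_c .$$

By induction on $k$, renaming the registers of $M$ only relabels the tensor factors of $E_k(M)$, and the choice of a fresh name in this definition does not matter.

By (1) and induction, $0\le E_k(M)\le E_{k+1}(M)\le1$ in the usual order on Hermitian operators. Since $\mathcal H(M)$ is finite-dimensional, we can define

$$E(M)=\lim_{k\to\infty}E_k(M).$$

**Lemma 2.** *For every surface step $M\to(K_b,M_b)_b$ of a valid term and every $k\ge0$,*

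$$E_{k+1}(M)=\sum_b K_b^\dagger E_k(M_b)K_b .$$

*Consequently $E(M)=\sum_bK_b^\dagger E(M_b)K_b$.*

*Proof.* We use induction on $k$. Let $M\to(L_c,N_c)_c$ be the step used to define $E_{k+1}(M)$. If it contracts the same redex as the given step, there is nothing to prove. Otherwise apply Lemma 1.

No $M_b$ and no $N_c$ is normal, so for $k=0$ both sides are $0$. For $k>0$, apply the induction hypothesis to the steps from $M_b$ and from $N_c$:

$$\begin{aligned}
\sum_bK_b^\dagger E_k(M_b)K_b
&=\sum_{b,c}(L_cK_b)^\dagger E_{k-1}(T_{bc})\,L_cK_b\\
&=\sum_{b,c}(K_bL_c)^\dagger E_{k-1}(T_{bc})\,K_bL_c\\
&=\sum_cL_c^\dagger E_k(N_c)L_c=E_{k+1}(M).
\end{aligned}$$

Letting $k\to\infty$ gives the identity for $E$. ∎

## 4. Conservation under arbitrary β-steps

A frozen β-redex may later be copied, instantiated and brought to the surface. We follow it with a relation that survives these operations.

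Write $M\mapsto M'$ if $M$ is itself a β-redex with contractum $M'$. Let $f$ range over all term formers, including the binders $\lambda x$ and $\lambda^!x$. Variables, registers and constants are formers with no arguments. Define $\rhd$ inductively on all terms, valid or not:

$$\frac{M_1\rhd N_1\quad\cdots\quad M_n\rhd N_n}{f(M_1,\dots,M_n)\rhd f(N_1,\dots,N_n)}\ (\mathrm{cong})
\qquad\qquad
\frac{M\mapsto M'\qquad M'\rhd N}{M\rhd N}\ (\mathrm{root})$$

Define also, inductively, the relation $\rhd_0$ in which only frozen parts may change:

> $f(M_1,\dots,M_n)\rhd_0 f(N_1,\dots,N_n)$ if $M_i\rhd_0N_i$ for each active argument and $M_i\rhd N_i$ for each frozen argument.

Directly from the definitions, both relations are reflexive, and

$${\rhd_0}\subseteq{\rhd},\qquad {\to_\beta}\subseteq{\rhd}\subseteq{\to_\beta^*}.$$

In particular, if $M$ is valid and $M\rhd N$, then $N$ is valid and $\mathcal H(N)=\mathcal H(M)$.

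**Lemma 3.**

(a) *If $M\rhd N$ and $R\rhd R'$, then $M\{R/x\}\rhd N\{R'/x\}$.*

(b) *If $M\rhd N$, then finitely many surface β-steps lead from $M$ to a term $M'\rhd_0N$.*

(c) *Let $M$ be valid and $M\rhd_0N$. Then $M$ and $N$ have surface redexes at the same positions. Contracting at such a position gives steps $M\to(K_b,M_b)_b$ and $N\to(K_b,N_b)_b$ with the same operators and with $M_b\rhd N_b$.*

*Proof.* (a) Use induction on the derivation of $M\rhd N$, with bound variables chosen fresh. The case $x\rhd x$ is the hypothesis $R\rhd R'$. In every other case, apply the same rule to the induction hypotheses. For (root) this uses that $M\mapsto M'$ implies $M\{R/x\}\mapsto M'\{R/x\}$.

(b) Use induction on the derivation. For (root), take the root step, which is a surface step, and continue by the induction hypothesis. For (cong), reduce each active argument in turn by the induction hypothesis, and leave the frozen arguments alone.

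(c) The two terms have the same former at each surface position, and their subterms there are related by $\rhd_0$. Whether a subterm is a redex, and which operators it has, depends only on the formers at its surface positions. So the surface redexes and their operators agree, where for $\mathtt{new}$ we use the same fresh name on both sides.

Corresponding contracta are related by $\rhd$. For the β-rules this follows from (a). For $\mathtt{meas}$ it holds because the branches are related. For the other rules the contracta are equal. Applying (cong) along the path to the root gives $M_b\rhd N_b$. ∎

**Lemma 4.** *If $M$ is valid and $M\rhd N$, then $E(M)=E(N)$. In particular this holds when $M\to_\beta N$.*

*Proof.* We prove by induction on $k$, for all such pairs at once, that

$$E_k(M)\le E_k(N)\le E(M). \tag{3}$$

Letting $k\to\infty$ then gives the lemma.

By Lemma 3(b), some number $j$ of surface β-steps lead from $M$ to a term $M'\rhd_0N$. By Lemma 2,

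$$E_k(M)\le E_{k+j}(M)=E_k(M'),\qquad E(M)=E(M').$$

So it suffices to prove (3) when $M\rhd_0N$. By Lemma 3(c), both terms are then normal or neither is.

If both are normal, (3) reads $1\le1\le1$. If neither is and $k=0$, it reads $0\le0\le E(M)$. Otherwise take corresponding surface steps as in Lemma 3(c). The induction hypothesis gives

$$E_{k-1}(M_b)\le E_{k-1}(N_b)\le E(M_b).$$

Multiply by $K_b^\dagger$ on the left and $K_b$ on the right, and sum over $b$. By Lemma 2 the result is (3). ∎

## 5. Proof of Theorem A

Define $V_k$ like $V$, with $E_k$ in place of $E$. Then $V_0=\mathbb P$, and $V_k(\mathsf m)$ increases to $V(\mathsf m)$.

*Part 1.* Every step is a surface step or a β-step. By Lemmas 2 and 4, every step therefore satisfies $E(M)=\sum_bK_b^\dagger E(M_b)K_b$. By (2), replacing a program by its outcomes leaves $V$ unchanged.

*Part 2.* Along any $\Rightarrow$-sequence $(\mathsf m_k)$ from $\mathsf m$, Part 1 gives $\mathbb P(\mathsf m_k)\le V(\mathsf m_k)=V(\mathsf m)$.

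*Part 3.* If $\mathsf n\rightrightarrows\mathsf n'$, then $V_{k+1}(\mathsf n)=V_k(\mathsf n')$. For the non-normal programs this is Lemma 2 together with (2). For the normal ones it holds because $E_{k+1}=E_k=1$. Hence, along any $\rightrightarrows$-sequence $(\mathsf m_k)$ from $\mathsf m$,

$$\mathbb P(\mathsf m_k)=V_0(\mathsf m_k)=V_1(\mathsf m_{k-1})=\dots=V_k(\mathsf m),$$

which increases to $V(\mathsf m)$. ∎

## 6. Standardization as a by-product

The proof above did not need the other principal result of [1]. That result follows from Lemma 3 alone, by the usual postponement argument (see [14, §2]). Let $\Rightarrow_s$ and $\Rightarrow_{\neg s}$ be the restrictions of $\Rightarrow$ to surface steps and to non-surface steps. In both, any program may stay unchanged. A dot denotes composition of relations, from left to right.

**Theorem B (surface standardization [1, §6]).** *If $\mathsf m\Rightarrow^*\mathsf n$, then $\mathsf m\Rightarrow_s^*\cdot\Rightarrow_{\neg s}^*\mathsf n$.*

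*Proof.* Extend $\rhd_0$ to multidistributions componentwise, requiring equal weights and equal states. Three inclusions hold.

(i) ${\rhd_0}\subseteq{\Rightarrow_{\neg s}^*}$. Apply ${\rhd}\subseteq{\to_\beta^*}$ inside the frozen arguments.

(ii) ${\Rightarrow}\subseteq{\Rightarrow_s\cdot\rhd_0}$. First perform the surface steps. The remaining components are unchanged or take a non-surface β-step, and both cases are instances of $\rhd_0$.

(iii) ${\rhd_0\cdot\Rightarrow_s}\subseteq{\Rightarrow_s^*\cdot\rhd_0}$. Copy each surface step using Lemma 3(c). The operators agree, so we obtain the same weights and states, with terms related by $\rhd$. Then apply Lemma 3(b) to each component.

Iterating (iii) gives ${\rhd_0\cdot\Rightarrow_s^*}\subseteq{\Rightarrow_s^*\cdot\rhd_0}$. We now show ${\Rightarrow^k}\subseteq{\Rightarrow_s^*\cdot\Rightarrow_{\neg s}^*}$ by induction on $k$. The case $k=0$ is trivial. By (ii) and the induction hypothesis, then the iterated (iii), then (i),

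$${\Rightarrow^{k+1}}\ \subseteq\ {\Rightarrow_s\cdot\rhd_0\cdot\Rightarrow_s^*\cdot\Rightarrow_{\neg s}^*}\ \subseteq\ {\Rightarrow_s^*\cdot\rhd_0\cdot\Rightarrow_{\neg s}^*}\ \subseteq\ {\Rightarrow_s^*\cdot\Rightarrow_{\neg s}^*}.$$

This completes the induction. ∎
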